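\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref,cite}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{Ellipses and Other Convex Bodies\\ That Cover All of Their Foldings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Petrunin asked whether a convex plane figure must be a disk if it can cover each of its images under maps that do not increase distances. We show that the answer is no: an ellipse has this property if and only if the ratio of its axes is at most~$\sqrt2$. In three or more dimensions, by contrast, the only centrally symmetric convex bodies with the property are balls. Without central symmetry, there are smooth non-spherical examples in every dimension greater than one.
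\end{abstract}

\section{Introduction}

Given two identical convex sheets of paper, we fold one of them flat and try to hide it under the other. For which shapes can this always be done?

Folding cannot move two points farther apart, so it is natural to expect the folded sheet to be smaller. For a disk it is: every point stays within one radius of the image of the center. A square, however, can be folded once so that it no longer fits in the original square. In a 2009 MathOverflow question, Petrunin~\cite{Pet} asked whether the disk is the only convex figure $F$ such that every distance-non-increasing image of $F$ in the plane is congruent to a subset of~$F$. We call a figure with this property \emph{self-covering}.

Aichholzer et al.~\cite{Aic} studied a quantitative form of the problem, as a relative of Lebesgue's universal cover problem and Moser's worm problem. They defined the \emph{origami cover factor} of a shape to be the least factor by which it must be enlarged in order to cover each of its flat foldings. They proved that this factor exceeds one for every polygon, and that for a convex shape with inradius $r$ and circumradius $R$ it lies between $0.3R/r$ and $R/r$. They also found two families of non-circular shapes that need no enlargement, each missing one of Petrunin's requirements. Certain shapes cut from a disk were shown to cover their foldings along a \emph{single} crease. Certain unions of two disks were shown to cover all of their foldings, but these are not convex. We know of no earlier proof that any convex shape other than the disk covers all of its foldings.

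We answer Petrunin's question, and its analogue in each higher dimension, negatively. We also identify a large class of bodies for which the answer is positive.

Our first result determines the self-covering ellipses (Theorem~\ref{thm:ellipse}). They are exactly the ones whose major axis is at most $\sqrt2$ times as long as their minor axis, and these are also exactly the ellipses of origami cover factor one. The difficulty, absent for the disk, is that the cover must be rotated as well as translated. We choose its direction by a topological argument. We then show that this direction works by a weighted version of the variance comparison that is commonly used to prove Kirszbraun's extension theorem~\cite{Kir}.

Our second result is that ellipses have no counterpart in space. In dimension three or more, a centrally symmetric self-covering convex body must be a ball (Theorem~\ref{thm:symmetric}). In particular, every non-spherical ellipsoid fails, no matter how close to round it is. The foldings that defeat these bodies, and the long ellipses, are very simple: two parallel creases suffice.

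Our third result is that the symmetry assumption cannot be dropped. In every dimension greater than one, a ball with a suitable single bump is self-covering, and the bump can be chosen so that the boundary remains infinitely differentiable and positively curved (Theorem~\ref{thm:bump}). This construction is a convex relative of the two-disk shapes of Aichholzer et al.

\section{Preliminaries}

\subsection{Short maps and pleats}

A \emph{convex body} is a compact convex subset of $\R^n$ with nonempty interior. Isometries of $\R^n$ are allowed to reverse orientation.

\begin{definition}
A map $f$ is \emph{short} if $|f(x)-f(y)|\le|x-y|$ for all $x$ and $y$ in its domain. A convex body $K\subset\R^n$ \emph{covers} a set $F$ if $g(F)\subset K$ for some isometry~$g$. It is \emph{self-covering} if it covers $f(K)$ for every short map $f:K\to\R^n$.
\end{definition}

A flat folding of $K$ is a continuous piecewise isometry from $K$ to $\R^n$. It preserves the lengths of paths, so by convexity it is short. Our positive results hold for all short maps, while our negative results use only the following foldings.

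\begin{definition}
Let $m$ be a unit vector, $b$ a real number, and $\theta>0$. The \emph{pleat} with these parameters is the map $z\mapsto z+w(z\cdot m-b)\,m$, where
\[
w(t)=\begin{cases}
2\theta & \text{if } t\le 0,\\
2(\theta-t) & \text{if } 0\le t\le\theta,\\
0 & \text{if } t\ge\theta.
\end{cases}
\]
\end{definition}

A pleat fixes one half-space, turns over an adjacent slab of width $\theta$, and translates the remaining half-space by $2\theta m$. In the plane it is an ordinary Z-shaped fold, which can be made without self-intersections.

\subsection{Infinitesimal motions}

By a \emph{normal} of $K$ at a boundary point $z$ we mean the outer normal vector of any supporting hyperplane at~$z$. The point is \emph{smooth} if it has only one unit normal. We use two standard facts. Unit normals at points tending to a smooth point tend to the unit normal there. And every normal at $z$ is a nonnegative combination of limits of normals at smooth points tending to $z$ (this is \cite[Theorem~25.6]{Roc}, applied to the gauge function of~$K$).

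\begin{definition}
A \emph{rigid field} is a vector field $k(z)=\alpha+Jz$, where $\alpha\in\R^n$ and $J$ is a skew-symmetric matrix. It is \emph{inward} at a boundary point $z$ of $K$ if $k(z)\cdot\mu\le0$ for every normal $\mu$ at~$z$. It is inward on a set if it is inward at all boundary points of $K$ in that set.
\end{definition}

The flow of a rigid field consists of isometries. The next lemma is a special case of Nagumo's invariance theorem~\cite{Nag}; we include its short proof.

\begin{lemma}
\label{lem:flow}
Let $k$ be a rigid field and $K$ a convex body.
\begin{enumerate}
\item[(a)] If $k$ is inward on an open set $O$, then each trajectory of $k$ that starts in $K\cap O$ remains in $K$ for some positive time.
\item[(b)] If $k$ is inward at every smooth boundary point, then its flow consists of symmetries of $K$, and $k(z)\cdot\mu=0$ for every boundary point $z$ and normal $\mu$ at~$z$.
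\end{enumerate}
\end{lemma}

\begin{proof}
Let $z(t)$ be a trajectory and let $p(t)$ be its nearest point in~$K$. The vector $z-p$ is zero or a normal at~$p$. Because $J$ is skew-symmetric,
\[
\frac{d}{dt}\,\frac{|z-p|^2}{2}=(z-p)\cdot k(z)=(z-p)\cdot k(p),
\]
and this is nonpositive as long as $p(t)\in O$. This proves~(a).

In case (b), taking limits and nonnegative combinations of normals shows that $k$ is inward everywhere. The same calculation then shows that its forward flow maps $K$ into~$K$. An isometry that maps $K$ into itself maps it onto itself, by comparison of volumes. So the backward flow also preserves $K$, and $k(z)\cdot\mu$ can be neither positive nor negative.
\end{proof}

\section{An obstruction from pleats}

A very narrow pleat barely changes a body, so any way of covering the result must be close to a symmetry of the body. This allows us to reason about first-order motions, as is done in the theory of grasping and fixturing.

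\begin{lemma}
\label{lem:pleat}
Suppose that a convex body $K$ covers its image under every pleat. Let $H=\{z: z\cdot m>b\}$ be an open half-space, with $|m|=1$, and let $x\notin H$ be a boundary point of $K$ with a normal $\nu$ such that $\nu\cdot m>0$. Then there is a rigid field $k$ that is inward on $H$ and has $k(x)\cdot\nu<0$.
\end{lemma}

\begin{proof}
Let $f_\theta$ be the pleat with parameters $m,b,\theta$, and let $g_\theta$ be an isometry taking $f_\theta(K)$ into~$K$. Since $f_\theta$ moves points by at most $2\theta$, the set $g_\theta(K)$ lies within distance $2\theta$ of~$K$. Along a sequence $\theta\to0$, therefore, $g_\theta$ converges to an element of the symmetry group $G$ of~$K$. Composing with the inverse of this element, we may assume that the limit is the identity.

The group $G$ is a closed subgroup of the isometry group. Choose a linear complement $L$ to its Lie algebra in the space of rigid fields, and a norm on that space. By the inverse function theorem, for small $\theta$ we can write $g_\theta=h_\theta\circ\exp(k_\theta)$ with $h_\theta\in G$, $k_\theta\in L$, and $k_\theta\to0$. Then $\exp(k_\theta)$ also takes $f_\theta(K)$ into~$K$. Put $\delta=\theta+\|k_\theta\|$, and pass to a subsequence along which $\theta/\delta\to\gamma$ and $k_\theta/\delta\to k\in L$. Thus $\gamma+\|k\|=1$.

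For each boundary point $z$ and normal $\mu$ at $z$,
\begin{equation}
\label{eq:first-order}
0\ \ge\ \bigl(\exp(k_\theta)(f_\theta(z))-z\bigr)\cdot\mu
\ =\ (f_\theta(z)-z)\cdot\mu+k_\theta(z)\cdot\mu+O(\delta^2).
\end{equation}
Divide by $\delta$ and take the limit. If $\gamma$ were zero, we would find that $k$ is inward everywhere. By Lemma~\ref{lem:flow}(b) it would belong to the Lie algebra of $G$, which is impossible for a unit vector in~$L$. So $\gamma>0$.

If $z\in H$, then $f_\theta(z)=z$ for small $\theta$, and \eqref{eq:first-order} gives $k(z)\cdot\mu\le0$. At $x$ we have $f_\theta(x)-x=2\theta m$, and \eqref{eq:first-order} gives $k(x)\cdot\nu\le-2\gamma\,m\cdot\nu<0$.
\end{proof}

\section{Ellipses}

For $a\ge1$, let
\[
E_a=\{(au,v): u^2+v^2\le1\}
\]
be the ellipse with semiaxes $a$ and~$1$. The threshold $a=\sqrt2$ has a geometric meaning: it is the value at which the center of curvature at one end of the minor axis reaches the other end. We begin by showing that longer ellipses fail.

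\begin{lemma}
\label{lem:long}
If $a>\sqrt2$, then there is a pleat whose image of $E_a$ is not covered by~$E_a$.
\end{lemma}

\begin{proof}
Parameterize the boundary as $z(t)=(a\sin t,\cos t)$, with normal $\nu(t)=(a^{-1}\sin t,\cos t)$. The normal line at $z(t)$ meets the vertical axis at
\[
z(t)-a^2\nu(t)=\bigl(0,-(a^2-1)\cos t\bigr).
\]
Fix a small $t_0>0$ and a number $\ell$ with $1<\ell<(a^2-1)\cos t_0$. Let $H$ be the open half-plane that contains the origin and is bounded by the line through $z(t_0)$ and $(0,-\ell)$, and let $m$ be the unit vector perpendicular to this line and pointing into~$H$. Both ends of the minor axis lie in~$H$. The point $z(t_0)-a^2\nu(t_0)$ lies strictly on the other side of the line, so $\nu(t_0)\cdot m>0$.

By Lemma~\ref{lem:pleat}, it is enough to show that the only rigid field inward on $H$ is zero. For the field $k(x,y)=(\alpha_1-\omega y,\ \alpha_2+\omega x)$ we have
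\[
k(z(t))\cdot\nu(t)=\frac{\alpha_1}{a}\sin t+\alpha_2\cos t+\omega\Bigl(a-\frac1a\Bigr)\sin t\cos t.
\]
If $k$ is inward on $H$, this function is nonpositive near $t=0$ and near $t=\pi$. Its values at those two points are $\pm\alpha_2$, so $\alpha_2=0$ and both points are local maxima. Setting the derivative to zero at each gives $\pm\alpha_1/a+\omega(a-1/a)=0$. Hence $\alpha_1=\omega=0$.
\end{proof}

For the converse, we describe a failure to cover in terms of a pair of random points. All random variables below take finitely many values. A prime denotes an independent copy, so that $(X',Y')$ is an independent copy of the pair $(X,Y)$.

\begin{definition}
A \emph{witness} for $E_a$ is a pair of jointly distributed random points $X=(au,v)$ and $Y=(ac,s)$ with the following properties:
\begin{itemize}
\item $X$ lies in $E_a$ and $Y$ lies on its boundary: $u^2+v^2\le1$ and $c^2+s^2=1$.
\item $\E c=\E s=0$ and $\E[us]=0$.
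\item For some constant $\sigma>1$, we always have $|X-X'|\ge\sigma|Y-Y'|$.
\end{itemize}
\end{definition}

The conditions $\E c=\E s=0$ will come from our freedom to translate the cover, and the condition $\E[us]=0$ from our freedom to rotate it.

\begin{lemma}
\label{lem:witness}
If $E_a$ is not self-covering, then it has a witness.
\end{lemma}

\begin{proof}
Let $f$ be a short map such that $E_a$ does not cover $f(E_a)$. The isometries that take one given point into $E_a$ form a compact set. It follows that some finite subset of $f(E_a)$ is already not covered. Call its points $y_i=f(x_i)$, with $x_i=(au_i,v_i)$.

For an angle $\phi$, let $e_\phi=(\cos\phi,\sin\phi)$ and $n_\phi=(-\sin\phi,\cos\phi)$, and define a Euclidean norm by
\[
\|y\|_\phi^2=(y\cdot e_\phi)^2/a^2+(y\cdot n_\phi)^2.
\]
Its unit ball is a rotated copy of~$E_a$. Let $o_\phi$ and $\sigma_\phi$ be the center and radius of the smallest ball for this norm that contains all the points~$y_i$. Then $\sigma_\phi>1$ for every~$\phi$.

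For a probability vector $\lambda$, write $\bar y_\lambda=\sum\lambda_iy_i$, and let $M_\phi$ be the set of probability vectors that maximize
\[
\sum\lambda_i\|y_i-\bar y_\lambda\|_\phi^2
=\sum\lambda_i\|y_i-o_\phi\|_\phi^2-\|\bar y_\lambda-o_\phi\|_\phi^2.
\]
The center of a smallest enclosing ball lies in the convex hull of the given points on its boundary. So the maximum is $\sigma_\phi^2$, and $M_\phi$ consists of the vectors $\lambda$ that are supported on these boundary points and have $\bar y_\lambda=o_\phi$. In particular $M_\phi$ is nonempty and convex. Because the maximized function is continuous in $(\phi,\lambda)$, the set $M=\{(\phi,\lambda):0\le\phi\le\pi,\ \lambda\in M_\phi\}$ is compact.

We claim that the continuous function
\[
\Gamma(\phi,\lambda)=\sum\lambda_i\,u_i\,(y_i-\bar y_\lambda)\cdot n_\phi
\]
vanishes somewhere on~$M$. If not, its sign is constant on each $M_\phi$. The angles with positive sign and those with negative sign then partition $[0,\pi]$ into two closed sets. Both sets are nonempty, because $M_\pi=M_0$ and $\Gamma(\pi,\lambda)=-\Gamma(0,\lambda)$. This contradicts the connectedness of the interval.

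Take a zero $(\phi,\lambda)$ of $\Gamma$ in $M$, choose index $i$ with probability $\lambda_i$, and set
\[
X=x_i,\qquad Y=\frac1{\sigma_\phi}\bigl((y_i-o_\phi)\cdot e_\phi,\ (y_i-o_\phi)\cdot n_\phi\bigr).
\]
Since $f$ is short, this is a witness with $\sigma=\sigma_\phi$.
\end{proof}

For a disk, comparing the variances of $X$ and $Y$ is enough to rule out a witness. For an ellipse we need three more comparisons, with weights on the pairs of points.

\begin{lemma}
\label{lem:no-witness}
If $1\le a\le\sqrt2$, then $E_a$ has no witness.
\end{lemma}

\begin{proof}
Suppose that $(X,Y)$ is a witness. Write $\tilde u=u-\E u$ and $\tilde v=v-\E v$, and define
\begin{gather*}
U=\Var u,\qquad V=\Var v,\qquad C=\E c^2,\qquad S=\E s^2=1-C,\\
D=U-C,\qquad \zeta=1-U-V,\qquad \rho=\E[sv],\qquad \tau=\E[sc].
\end{gather*}
Then $S-V=D+\zeta$, and $\zeta\ge(\E v)^2$ because $u^2+v^2\le1$. Replacing $v$ by $-v$ gives another witness, so we may assume that $\rho\ge0$.

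Let $\Delta=|X-X'|^2-|Y-Y'|^2\ge0$ and $T=\frac12\E\Delta$. The point $Y$ has mean zero and is never zero, so it is not constant. As $\sigma>1$, it follows that $T>0$. Expanding,
\[
T=(a^2U+V)-(a^2C+S)=(a^2-1)D-\zeta.
\]
Since $1\le a^2\le2$, we conclude that
\begin{equation}
\label{eq:T}
0<T\le D\qquad\text{and}\qquad 2T\le a^2D.
\end{equation}

For a function $F$ of the two independent samples, let $\langle F\rangle=\E[F\Delta]/\E\Delta$. This is an average with respect to a probability distribution that is symmetric in the two samples. If $p$ and $q$ are scalar functions of one sample, both with mean zero, then expanding the squared distances gives
\begin{equation}
\label{eq:weighted}
T\langle pq'\rangle=\E[pY]\cdot\E[qY]-\E[pX]\cdot\E[qX].
\end{equation}
We apply this identity three times, each time using $\E[us]=0$.

First, take $p=q=\tilde u$. By the Cauchy--Schwarz inequality and \eqref{eq:T},
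\[
-T\langle\tilde u\tilde u'\rangle\ \ge\ a^2U^2-a^2(\E[\tilde uc])^2\ \ge\ a^2U(U-C)\ \ge\ 2UT.
\]
Pointwise, $-\tilde u\tilde u'\le(u-u')^2/4\le(u^2+u'^2)/2$. Therefore $\langle u^2\rangle\ge2U$. In particular $C<U\le\frac12$, so $S>0$, and
\begin{equation}
\label{eq:h}
\langle|v|\rangle\le\sqrt{1-\langle u^2\rangle}\le h,\qquad\text{where } h=\sqrt{1-2U}.
\end{equation}

Second, take $p=q=s$. Since $ss'\le1$, we obtain $a^2\tau^2+S^2-\rho^2\le T\le D$. Hence
\begin{equation}
\label{eq:rho}
\rho^2\ \ge\ S^2-D\ =\ h^2+D+C^2\ >\ 0.
\end{equation}

Third, take $p=s$ and $q=\tilde v$. By \eqref{eq:h}, $\langle s\tilde v'\rangle\le\langle|v|\rangle+|\E v|\le h+\sqrt\zeta$. The right side of \eqref{eq:weighted} is $a^2\tau\,\E[vc]+\rho(S-V)$, so
\begin{equation}
\label{eq:third}
a^2\tau\,\E[vc]+\rho(D+\zeta)\ \le\ (h+\sqrt\zeta)\,D.
\end{equation}

To bound the first term of \eqref{eq:third}, let $r=\tilde v-(\rho/S)s$. By \eqref{eq:rho},
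\[
\E r^2=V-\frac{\rho^2}{S}\le(S-D)-\frac{S^2-D}{S}=\frac{CD}{S},
\]
and so $|\E[rc]|\le C\sqrt{D/S}$. As $\E[vc]=\rho\tau/S+\E[rc]$, minimizing a quadratic function of $|\tau|$ gives
\[
\tau\,\E[vc]\ \ge\ \frac{\rho}{S}\,\tau^2-|\tau|\,C\sqrt{D/S}\ \ge\ -\frac{C^2D}{4\rho}.
\]
Put $\rho_1=\rho-C^2/(2\rho)$. Substituting into \eqref{eq:third}, and using $a^2\le2$ and $\rho_1\le\rho$, we get
\begin{equation}
\label{eq:last}
(\rho_1-h)D+\rho_1\zeta\ \le\ D\sqrt\zeta.
\end{equation}

By \eqref{eq:rho}, $\rho_1>0$ and $\rho_1^2\ge\rho^2-C^2\ge h^2+D$. Thus $\rho_1>h$, which contradicts \eqref{eq:last} if $\zeta=0$. Moreover $\rho_1(\rho_1-h)\ge(\rho_1^2-h^2)/2\ge D/2$. By the inequality of arithmetic and geometric means, the left side of \eqref{eq:last} is at least
\[
2\sqrt{\rho_1(\rho_1-h)D\zeta}\ \ge\ \sqrt2\,D\sqrt\zeta,
\]
which contradicts \eqref{eq:last} if $\zeta>0$.
\end{proof}

\begin{theorem}
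\label{thm:ellipse}
For an ellipse in the plane, the following are equivalent:
\begin{enumerate}
\item[(i)] It is self-covering.
\item[(ii)] It covers each of its flat foldings.
\item[(iii)] The ratio of its major axis to its minor axis is at most $\sqrt2$.
\end{enumerate}
In particular, a self-covering convex plane figure need not be a disk.
\end{theorem}

\begin{proof}
All three conditions are invariant under similarity, so we may assume that the ellipse is~$E_a$. Flat foldings are short, so (i) implies (ii). By Lemma~\ref{lem:long}, (ii) implies (iii). By Lemmas~\ref{lem:witness} and~\ref{lem:no-witness}, (iii) implies~(i).
\end{proof}

\section{Symmetric bodies in higher dimensions}

In the two lemmas of this section, $K=-K$ is a convex body in $\R^n$, with $n\ge3$, that covers its image under every pleat. For a unit vector $m$, we call a rigid field \emph{$m$-admissible} if it is inward on the half-space $\{z:z\cdot m>-\eta\}$ for some $\eta>0$.

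If $\mu$ is a normal at $z$, then $-\mu$ is a normal at $-z$. Comparing these two points, we see that an $m$-admissible field $\alpha+Jz$ satisfies
\begin{equation}
\label{eq:slab}
Jz\cdot\mu\le-|\alpha\cdot\mu|\qquad\text{whenever } |z\cdot m|<\eta.
\end{equation}
We say that $m$ is \emph{pinned} if every $m$-admissible field has $\alpha=0$.

\begin{lemma}
\label{lem:pinned}
If $m$ is pinned, and $x$ is a smooth boundary point of $K$ with $x\cdot m=0$, then the unit normal $\nu$ at $x$ has $\nu\cdot m=0$.
\end{lemma}

\begin{proof}
Otherwise, after replacing $x$ by $-x$ if necessary, $\nu\cdot m>0$. A boundary point $x_1$ sufficiently close to $x$, chosen with $x_1\cdot m<0$, then has a normal $\nu_1$ with $\nu_1\cdot m>0$. By Lemma~\ref{lem:pleat}, with $b=x_1\cdot m$, there is an $m$-admissible field $k$ with $k(x_1)\cdot\nu_1<0$. Because $m$ is pinned, $k(z)=Jz$. This field is inward on a closed half of the boundary and therefore, by central symmetry, on all of it. Lemma~\ref{lem:flow}(b) now gives $k(x_1)\cdot\nu_1=0$, a contradiction.
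\end{proof}

\begin{lemma}
\label{lem:revolution}
Let $z_0$ be a point of $K$ farthest from the origin. Then $K$ is invariant under all rotations about the origin that fix~$z_0$.
\end{lemma}

\begin{proof}
Let $m$ be a unit vector perpendicular to $z_0$, and let $\alpha+Jz$ be $m$-admissible. By \eqref{eq:slab}, both of the fields $\pm\alpha+Jz$ are inward on a neighborhood of~$z_0$. Their trajectories from $z_0$ are
\[
\exp(tJ)z_0\pm w(t),\qquad\text{where } w(t)=\int_0^t\exp(sJ)\alpha\,ds.
\]
By Lemma~\ref{lem:flow}(a), both lie in $K$ for small $t>0$. Their squared norms average to $|z_0|^2+|w(t)|^2$, so the choice of $z_0$ forces $w(t)=0$, and hence $\alpha=0$.

Thus every unit vector perpendicular to $z_0$ is pinned. By Lemma~\ref{lem:pinned}, the normal $\nu$ at each smooth boundary point $x$ lies in the span of $x$ and~$z_0$. So $Jx\cdot\nu=0$ for every skew-symmetric $J$ with $Jz_0=0$. By Lemma~\ref{lem:flow}(b), the rotations generated by these matrices preserve~$K$.
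\end{proof}

\begin{theorem}
\label{thm:symmetric}
Let $K$ be a centrally symmetric convex body in $\R^n$, with $n\ge3$. If $K$ covers its image under every pleat, then it is a ball. Consequently, $K$ is self-covering if and only if it is a ball.
\end{theorem}

\begin{proof}
Center $K$ at the origin, let $z_0$ be as in Lemma~\ref{lem:revolution}, and let $e=z_0/|z_0|$. We use $\omega$ for unit vectors perpendicular to~$e$. Since $n\ge3$, the rotations fixing $e$ act transitively on these vectors, so $K$ is a body of revolution. By central symmetry it is also invariant under reflection in the hyperplane~$e^\perp$. Its boundary meets $e^\perp$ in an \emph{equator} of points $R\omega$, for some $R>0$, and by these symmetries $\omega$ is a normal at~$R\omega$.

Let $m$ be any unit vector, and let $k(z)=\alpha+Jz$ be any $m$-admissible field. Write
\[
Jz=J_0z+(\beta\cdot z)\,e-(e\cdot z)\,\beta,
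\]
where $\beta\perp e$ and $J_0$ is skew-symmetric with $J_0e=0$. The flow of $J_0$ preserves $K$, so at a boundary point $z$ with normal $\mu$ we have
\begin{equation}
\label{eq:tilt}
Jz\cdot\mu=(\beta\cdot z)(e\cdot\mu)-(e\cdot z)(\beta\cdot\mu).
\end{equation}
This expression changes sign when $z$ and $\mu$ are reflected in~$e^\perp$.

Again because $n\ge3$, some point $z_1$ of the equator is perpendicular to~$m$. Inequality \eqref{eq:slab} applies both to the boundary points near $z_1$ and to their reflections. Therefore
\begin{equation}
\label{eq:equator}
Jz\cdot\mu=0\quad\text{and}\quad\alpha\cdot\mu=0
\end{equation}
for all boundary points $z$ near $z_1$ and all normals $\mu$ at~$z$. Taking $z=R\omega$ and $\mu=\omega$, for an open set of vectors $\omega$, shows that $\alpha$ is a multiple of~$e$. There are now two cases.

\begin{itemize}
\item Suppose that there are boundary points arbitrarily close to the equator that have a normal not perpendicular to~$e$. By rotational symmetry there are such points arbitrarily close to $z_1$, and \eqref{eq:equator} gives $\alpha=0$. As $m$ and $k$ were arbitrary, every unit vector is pinned. By Lemma~\ref{lem:pinned}, the normal at each smooth boundary point $x$ is parallel to~$x$. By Lemma~\ref{lem:flow}(b), $K$ is invariant under all rotations, so it is a ball.

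\item Otherwise, for some $t_0>0$, the boundary contains the cylinder of points $R\omega+te$ with $|t|\le t_0$, and $\omega$ is a normal at $R\omega+te$. At these points the right side of \eqref{eq:tilt} is $-t\,\beta\cdot\omega$, so \eqref{eq:equator} gives $\beta=0$. Thus, for every $m$, every $m$-admissible field is tangent to the whole cylinder. But now fix $\omega$ and take $x=R\omega-t_0e$ and $m=e\cos\phi+\omega\sin\phi$, with $\phi>0$ small enough that $x\cdot m<0$. Since $\omega\cdot m>0$, Lemma~\ref{lem:pleat} with $b=x\cdot m$ produces an $m$-admissible field with $k(x)\cdot\omega<0$. So this case cannot occur.
\end{itemize}
Finally, a ball is self-covering, because a short map keeps every point within one radius of the image of the center.
\end{proof}

Together, Theorems~\ref{thm:ellipse} and~\ref{thm:symmetric} classify the self-covering ellipsoids in all dimensions greater than one.

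\section{Asymmetric bodies in all dimensions}

We now add one bump to a ball. Let $\varphi$ be an infinitely differentiable function on $[-1,1]$ that is zero on $[-1,\frac12]$, is strictly increasing on $[\frac12,1]$, and has $\varphi'\le1$. For $0<\eta\le\frac14$ and a unit vector $e\in\R^n$, define
\[
K_\eta=\bigl\{r\omega:\ |\omega|=1,\ 0\le r\le1+\eta\,\varphi(\omega\cdot e)\bigr\}.
\]
This set contains the unit ball, and its points have norm at most $r_{\max}=1+\eta\varphi(1)<2$.

For $1<r\le r_{\max}$, let $t(r)\in(\frac12,1]$ be the solution of $1+\eta\varphi(t)=r$, and let $\psi(r)=r\,t(r)$. A point $y$ of norm $r$ belongs to $K_\eta$ if and only if $y\cdot e\ge\psi(r)$. Since $\eta\varphi'\le\frac14$, we have
\begin{equation}
\label{eq:psi}
\psi>\tfrac12\qquad\text{and}\qquad\psi(r)-\psi(s)\ge4(r-s)\quad\text{for } 1<s\le r\le r_{\max}.
\end{equation}
Intuitively, the bump is so shallow that lowering one of its points gives that point a great deal of room to move sideways.

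\begin{lemma}
\label{lem:bump}
For every short map $f:K_\eta\to\R^n$, some isometry takes $f(K_\eta)$ into~$K_\eta$.
\end{lemma}

\begin{proof}
Translate so that $f(0)=0$; then $|f(x)|\le|x|$ for all~$x$. Let $F$ be the set of points of $f(K_\eta)$ outside the unit ball. We may assume that $F$ is nonempty. It suffices to find a unit vector $e'$ with $y\cdot e'\ge\psi(|y|)$ for all $y\in F$, for then an orthogonal map taking $e'$ to $e$ takes $f(K_\eta)$ into~$K_\eta$.

Consider finitely many points $y_i=f(x_i)$ of $F$ and a probability vector~$\lambda$. Put $A=\sum\lambda_i\psi(|x_i|)$ and $B=\sum\lambda_i\psi(|y_i|)$. By \eqref{eq:psi},
\[
A^2-B^2\ \ge\ A-B\ \ge\ 4\sum\lambda_i(|x_i|-|y_i|)\ \ge\ \sum\lambda_i(|x_i|^2-|y_i|^2).
\]
Also $|\sum\lambda_ix_i|\ge\sum\lambda_i\,x_i\cdot e\ge A$. Using the shortness of $f$, we obtain
\begin{align*}
\Bigl|\sum\lambda_iy_i\Bigr|^2
&=\sum\lambda_i|y_i|^2-\tfrac12\sum\lambda_i\lambda_j|y_i-y_j|^2\\
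&\ge\sum\lambda_i|y_i|^2-\tfrac12\sum\lambda_i\lambda_j|x_i-x_j|^2\\
&=\Bigl|\sum\lambda_ix_i\Bigr|^2-\sum\lambda_i(|x_i|^2-|y_i|^2)\ \ge\ B^2.
\end{align*}
By homogeneity, $|\sum\lambda_iy_i|\ge\sum\lambda_i\psi(|y_i|)$ for all nonnegative weights. Equivalently, every convex combination of the points $y/\psi(|y|)$, for $y\in F$, has norm at least one.

Let $w$ be the point nearest the origin in the closed convex hull of these points, and let $e'=w/|w|$. Then $y\cdot e'/\psi(|y|)\ge|w|\ge1$ for every $y\in F$, as required.
\end{proof}

\begin{theorem}
\label{thm:bump}
For every $n\ge2$ there is a self-covering convex body in $\R^n$, other than a ball, whose boundary is infinitely differentiable and has positive curvature.
\end{theorem}

\begin{proof}
The boundary of $K_\eta$ is infinitely differentiable, and it tends to the unit sphere in the $C^2$ topology as $\eta\to0$. For small $\eta$ it therefore has positive principal curvatures and bounds a convex body. This body is not a ball, because its boundary contains an open subset of the unit sphere as well as a point outside that sphere. It is self-covering by Lemma~\ref{lem:bump}.
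\end{proof}

\section{Conclusions}

The ability to cover all of its short images does not single out the ball among convex bodies in any dimension greater than one. Among centrally symmetric bodies it does so in dimensions three and higher, but not in the plane, where the ellipses of axis ratio up to $\sqrt2$ have the same ability. We do not have a description of all self-covering bodies, and several questions remain:
\begin{itemize}
\item Which convex plane figures are self-covering? Must such a figure have an axis of reflection symmetry?
\item How large can the ratio of circumradius to inradius be for a self-covering convex plane figure? It can be $\sqrt2$ by Theorem~\ref{thm:ellipse}, and it is less than $10/3$ by the bound of Aichholzer et al.~\cite{Aic}.
\item The bodies of Theorem~\ref{thm:bump} have a spherical piece in their boundary. In dimension three or more, must a self-covering convex body with real-analytic boundary be a ball?
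\item What is the origami cover factor of $E_a$ when $a>\sqrt2$?
\end{itemize}

\begin{thebibliography}{9}

\bibitem{Aic}
Aichholzer, O., Aloupis, G., Demaine, E.D., Demaine, M.L., Fekete, S.P., Hoffmann, M., Lubiw, A., Snoeyink, J., Winslow, A.:
Covering folded shapes.
Journal of Computational Geometry \textbf{5} (2014); arXiv:1405.2378

\bibitem{Kir}
Kirszbraun, M.D.:
\"Uber die zusammenziehende und Lipschitzsche Transformationen.
Fundamenta Mathematicae \textbf{22} (1934) 77--108

\bibitem{Nag}
Nagumo, M.:
\"Uber die Lage der Integralkurven gew\"ohnlicher Differentialgleichungen.
Proceedings of the Physico-Mathematical Society of Japan \textbf{24} (1942) 551--559

\bibitem{Pet}
Petrunin, A.:
When shorter means smaller?
MathOverflow question (2009). Title, date, and statement cited from memory

\bibitem{Roc}
Rockafellar, R.T.:
Convex Analysis.
Princeton University Press (1970)

\end{thebibliography}

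\end{document}
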